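\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}
\DeclareMathOperator{\Mann}{Mann}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rec}{Rec}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\title[Restoring Order to Presburger Arithmetic With Powers]{Restoring Order to Presburger Arithmetic With Predicates For Powers}
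\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k,\ell\ge2$ be multiplicatively independent. Hieronymi, Reitmeir and Wang axiomatized $(\Z,+,k^\N,\ell^\N)$ and proved it decidable. We axiomatize its expansion by all comparisons $ax<by$ between powers $x$ and $y$, and prove that this expansion is decidable, even with monadic quantifiers over the powers. The result is optimal: once the powers are ordered, every Presburger relation that is not definable in this expansion makes the theory undecidable. We also identify the corresponding optimal structure for any finite set of bases whose reciprocal logarithms are linearly independent over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

The theory of $(\Z,+,<)$ is decidable by Presburger \cite{Presburger}, and by B\"uchi \cite{Buchi} it remains so when a predicate for $\ell^\N=\{\ell^n:n\in\N\}$ is added. A second predicate changes this. For multiplicatively independent $k$ and $\ell$, Hieronymi and Schulz \cite{HS} proved that $(\Z,+,<,k^\N,\ell^\N)$ is undecidable. Its existential fragment is decidable by Karimov, Luca, Nieuwveld, Ouaknine and Worrell \cite{KLNOW}, while Reid \cite{Reid} has shown that one quantifier alternation already leads to undecidability.

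The full theory becomes decidable if either addition or order is given up. Without addition, this is due to Sem\"enov \cite{Semenov80}, and Berth\'e et al.\ \cite{Berthe} extended it to monadic second-order logic. Without order, it is the main result of Hieronymi, Reitmeir and Wang \cite{HRW}. They axiomatize $\cZ=(\Z,+,(\ell^\N)_{\ell\in L})$ for any set $L$ of pairwise multiplicatively independent bases, and their axioms are computable for $|L|=2$. Model theory shows a similar contrast: $\cZ$ is superstable \cite{ConantMult, HRW}, whereas the ordered structure has the independence property (IP) \cite{HS}.

We determine how much of the order can be put back. Let $L$ be finite with $|L|\ge2$, let $P=\bigcup_{\ell\in L}\ell^\N$, and assume that
\begin{equation}\tag{I}\label{eq:I}
\text{the numbers $1/\log\ell$, $\ell\in L$, are linearly independent over $\Q$.}
\end{equation}
For $|L|=2$ this is just multiplicative independence. Let $\cO$ be the expansion of $\cZ$ by the order on $P$. Let $\cT$ be the expansion of $\cO$ by all \emph{local inequalities}, that is, homogeneous linear inequalities restricted to tuples of powers with bounded ratios. For two bases, $\cT$ has the same definable sets as the expansion of $\cZ$ by all relations $ax<by$ on $P$. We prove the following.
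\begin{itemize}
\item The structure $\cT$ has an explicit axiomatization and is NIP. Its theory is decidable relative to that of $\cZ$, even if quantifiers over subsets of $P$ are allowed (Theorem \ref{thm:axioms} and Corollaries \ref{cor:monadic} and \ref{cor:nip}).
\item Let $R$ be defined by a formula of Presburger arithmetic, with each variable restricted to $\Z$ or to some $\ell^\N$. Then either $R$ is definable in $\cT$, or $(\cO,R)$ is undecidable and has IP (Theorem \ref{thm:dichotomy}).
\end{itemize}
Thus for two bases, with no further hypothesis, $(\cO,R)$ is decidable if and only if $R$ is definable in $\cT$. For example, one may add to $(\Z,+,2^\N,3^\N)$ the order on the powers and all the relations $a\cdot2^m<b\cdot3^n$. Adding the order on the powers and the single relation $2^m+2^{m'}>3^n$ gives an undecidable theory. The positive part strictly strengthens the decidability theorem of \cite{HRW}, since a stable structure defines no infinite linear order. The negative part strengthens the theorem of \cite{HS}. The classification concerns expansions of $\cO$ by Presburger relations, and we make no claim about other reducts of the ordered structure.

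For three or more bases, decidability of $\cT$ needs \eqref{eq:I} and an algorithm for linear equations in powers. Both would follow from results announced in December 2026: Schanuel's conjecture, by OpenAI (see \cite[Remark 1]{Lawton}), and effective forms of Vojta's inequality, by Alp\"oge and collaborators and by OpenAI (see \cite[Appendix A]{Kravatskiy}). The latter would also give decidability of $\cZ$ for all $L$, directly from \cite{HRW}. We have not checked these announcements. They enter only in Corollary \ref{cor:all}, as explicit hypotheses.

The proofs build on the following earlier ideas.
\begin{itemize}
\item The reduction to quantifiers over $P$ follows Casanovas and Ziegler \cite{CZ}, whose method was applied to sets of powers in \cite{PS, ConantMult}. The analysis of $P$ as an almost periodic word follows \cite{Semenov84, Berthe}.
\item Hieronymi and Schulz \cite{HS} store finite data in the sizes of the differences between nearby powers; see \cite{KNO} for developments of this method. Our task is to recover such sizes from an arbitrary relation that is not definable in $\cT$. We obtain them only up to a bounded factor and only at some places, so we need a coding that tolerates both defects.
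\item Our treatment of variables ranging over $\Z$ is modelled on Conant's theorem \cite{ConantInt} that no structure lies strictly between $(\Z,+)$ and $(\Z,+,<)$.
\end{itemize}

Section \ref{sec:prelim} collects notation and number-theoretic facts. In Section \ref{sec:tame} we axiomatize $\cT$ and prove the decidability results. In Section \ref{sec:coding} we show that a relation which detects near cancellation among powers codes all finite graphs. Section \ref{sec:max} deduces the classification.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $\N=\{0,1,2,\dots\}$. Throughout, $L\subseteq\Z_{\ge2}$ is finite, has at least two elements, and satisfies \eqref{eq:I}. In particular its elements are pairwise multiplicatively independent. Elements of $P$ are called \emph{powers}, and a variable ranging over $\ell^\N$ has \emph{base} $\ell$. All our expansions of $(\Z,+)$ include $-$, $0$ and $1$, so their finite sets are definable without parameters. The condition $\log_\ell x\equiv r\pmod\rho$ on $x\in\ell^\N$ is definable in $\cZ$, since it says that $x\equiv\ell^r\pmod{\ell^\rho-1}$.

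\begin{definition}
A tuple $x\in P^n$ is \emph{$B$-local} if $x_i\le Bx_j$ for all $i,j$. For $a\in\Z^n$ and an integer $B\ge1$, let $Q_{a,B}$ be the set of $B$-local $x\in P^n$ with $a\cdot x>0$. Writing $<_P$ for the order on $P$, we set
\[\cZ=(\Z,+,(\ell^\N)_{\ell\in L}),\qquad \cO=(\cZ,<_P),\qquad \cT=(\cO,(Q_{a,B})_{a,B}).\]
\end{definition}

For positive integers $a,b$, the relation $ax<by$ on $P$ is definable in $\cT$, because it is equivalent to $x<y$ unless $(x,y)$ is $(a+b)$-local. Conversely, in a $B$-local tuple two entries of the same base have only finitely many possible ratios. So for $|L|=2$ each $Q_{a,B}$ is definable from the relations $ax<by$.

\begin{definition}
A \emph{Presburger relation} is a set $A\cap(X_1\times\dots\times X_n)$, where $A$ is definable in $(\Z,+,<)$ and each $X_i$ is $\Z$ or $\ell^\N$ for some $\ell\in L$. It is a relation \emph{on powers} if no $X_i$ is $\Z$.
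\end{definition}

The Mann axioms $\Mann(L)$ of \cite[Definition 3.3]{HRW} list, for every homogeneous linear equation in powers, the finitely many solutions without a vanishing proper subsum. The list is taken up to scaling when all the bases agree. These axioms are computable for $|L|=2$ by \cite[Lemma 3.6]{HRW}, which rests on \cite{KLNOW}. In general they can be computed from $\Th(\cZ)$, by testing finite lists until one is complete.

A \emph{basic equation} is an equation $x_i=c$, or an equation $x_i=\ell^ex_j$ with $e\in\N$ between different variables of base $\ell$. Splitting a solution into minimal vanishing subsums gives the following.

\begin{fact}\label{fact:mann}
The solution set of $a\cdot x=b$ in $\ell_1^\N\times\dots\times\ell_n^\N$ is defined by a finite disjunction of conjunctions of basic equations. Such a formula can be computed from $\Mann(L)$.
\end{fact}

\begin{lemma}\label{lem:growth}
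Let $F$ be a non-zero integer linear form in variables of pairwise different bases. For all $b$ and $B$, the equation $F(x)=b$ has finitely many $B$-local solutions, and they can be computed from $\Mann(L)$. In particular, $|F(x)|\to\infty$ along the $B$-local tuples.
\end{lemma}
\begin{proof}
Since $F\ne0$, each conjunction in Fact \ref{fact:mann} is non-empty. Since the bases differ, it contains an equation $x_i=c$. This bounds all entries of a $B$-local solution.
\end{proof}

\begin{fact}[{\cite{ConantMult}; see \cite[Proposition 4.5 and Corollary 4.6]{HRW}}]\label{fact:sparse}
For every $n$, the set of sums of at most $n$ elements of $P\cup-P$ contains no non-trivial subgroup of $\Z$.
\end{fact}

For $\rho\ge1$ and $L'\subseteq L$, let $\T_{L'}=\prod_{\ell\in L'}\R/(\rho\log\ell)\Z$, with the maximum metric. We write $\langle t\rangle$ for the image of $(t,\dots,t)$ in this torus. Condition \eqref{eq:I} is used only through pairwise independence and the next fact.

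\begin{fact}[Kronecker]\label{fact:kronecker}
The points $\langle t\rangle$ with $t\ge0$ are dense in $\T_L$. For $k\in L$, the points $n\langle\rho\log k\rangle$ with $n\in\N$ are dense in $\T_{L\setminus\{k\}}$.
\end{fact}

By compactness and translation invariance, any sufficiently long block of consecutive values of $n$ already gives an $\varepsilon$-dense set.

\begin{fact}[Hoffman \cite{Hoffman}]\label{fact:hoffman}
Given linear forms $F_1,\dots,F_h$ on $\R^m$, there is a constant $K$ with the following property. If $\delta\ge0$ and $F_i(x)\ge-\delta$ for all $i$, then $x$ is within distance $K\delta$ of the cone $\{F_1\ge0,\dots,F_h\ge0\}$.
\end{fact}

We end with a normal form that is implicit in \cite{KLNOW}.

\begin{definition}
A \emph{cell of modulus $\rho$} is a subset of $\ell_1^\N\times\dots\times\ell_n^\N$ of the following kind. The variables are divided into \emph{free} and \emph{dependent} ones. Each dependent variable equals a constant, or equals $\ell^e$ times a free variable of the same base $\ell$. The free variables $z$ are subject to conditions $\log_{\ell_i}z_i\equiv r_i\pmod\rho$ and to finitely many inequalities $F(z)>c_F$, where $F$ is an integer linear form and $c_F\in\N$. We include the inequalities $z_i>0$.
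\end{definition}

\begin{lemma}\label{lem:cells}
Every Presburger relation on powers is a finite union of cells of a common modulus.
\end{lemma}
\begin{proof}
We use induction on the number of variables. By Presburger's quantifier elimination, it suffices to treat a conjunction of equations, congruences and inequalities $F>c$. If $c<0$, split $F>c$ into the cases $F=c+1,\dots,F=0$ and $F>0$. If a non-trivial equation is present, apply Fact \ref{fact:mann}, substitute one basic equation in each case, and use induction.

Otherwise choose $e_0$ and $\rho$ such that, for $e\ge e_0$, the residues of each $\ell^e$ modulo the moduli involved have period $\rho$. Tuples with some exponent below $e_0$ are handled by substitution and induction. For the other tuples, add the inequalities $z_i>\ell_i^{e_0}-1$ and split according to the exponents modulo $\rho$. Finally, a cell of modulus $\rho$ is a finite union of cells of any modulus divisible by $\rho$.
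\end{proof}

\section{Complete Theory With Local Order}\label{sec:tame}

In this section $p$ and $q$ range over $P$. An \emph{elementary condition} is a formula $p\in\ell^\N$, $p<_Pq$ or $Q_{a,B}(\bar p)$, or a linear equation or congruence in variables ranging over $P$.

\begin{definition}
The theory $T_{\mathrm{loc}}(L)$ consists of:
\begin{enumerate}[label=(B\arabic*)]
\item the axioms $T(L)$, which axiomatize $\Th(\cZ)$ by \cite[Corollary 5.6]{HRW};
\item sentences saying that $<_P$ and the $Q_{a,B}$ hold only for tuples from $P$;
\item the sentence $\forall\bar p\,\neg\varphi(\bar p)$, for each conjunction $\varphi$ of elementary conditions and their negations that has no solution in $\cT$;
\item for each $\ell\in L$, the sentence $\forall p\,\exists q\,(q\in\ell^\N\wedge q\le_Pp<_P\ell q)$.
\end{enumerate}
\end{definition}

Clearly $\cT\models T_{\mathrm{loc}}(L)$.

\subsection{Bounded Formulas}

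A \emph{monadic formula} is a formula that may also contain variables $X$ for subsets of $P$ and quantifiers over them. It is \emph{bounded} if it is built from elementary conditions, formulas $p\in X$, and linear equations and congruences in arbitrary variables, using connectives and quantifiers over $P$ and over subsets of $P$.

\begin{lemma}\label{lem:bounded}
Every monadic formula can be effectively transformed into a bounded formula that is equivalent to it in $\cT$. A first-order formula is transformed into a first-order formula, and the equivalence then holds in every model of \textup{(B1)} and \textup{(B2)}.
\end{lemma}
\begin{proof}
Atomic formulas become bounded when their terms are named by variables over $P$. For instance, $t\in\ell^\N$ becomes $\exists p\,(p=t\wedge p\in\ell^\N)$. It remains to eliminate an integer quantifier $\exists z$ in front of a bounded formula $\varphi(z,w)$.

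After scaling the equations and congruences, and replacing a multiple $az$ by a new variable divisible by $a$, we may assume that the equations involving $z$ are $z=t_\nu(\bar p,w)$ for $\nu=1,\dots,h$. Here $\bar p$ lists the variables over $P$ that are bound in $\varphi$. Let $d$ be a common multiple of the moduli, and let $\varphi^*$ arise from $\varphi$ by replacing these $h$ equations with a false formula.

For fixed $w$, call $z$ \emph{special} if $z=t_\nu(\bar q,w)$ for some $\nu$ and some powers $\bar q$. If $z$ is not special, then $\varphi(z,w)$ is equivalent to $\varphi^*(z,w)$, and the latter depends only on $z$ modulo $d$. Since $1\in P$, all special $z$ are sums of boundedly many elements of $P\cup-P$. By Fact \ref{fact:sparse}, each residue class modulo $d$ therefore contains a non-special element. This is a first-order property of $\cZ$, so it follows from (B1). Hence $\exists z\,\varphi(z,w)$ is equivalent to
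\[\bigvee_{\nu=1}^h\exists\bar q\ \varphi(t_\nu(\bar q,w),w)\ \vee\ \bigvee_{c=0}^{d-1}\varphi^*(c,w).\qedhere\]
\end{proof}

\subsection{The Ordered Set of Powers}

Let $S$ and $S^{-1}$ be the successor and predecessor functions of $(P,<)$, with $S^{-1}(1)=1$. For $p\in P$, let $\omega_\ell(p)$ be the largest power of $\ell$ not exceeding $p$, and put $\omega(p)=(\omega_\ell(p))_{\ell\in L}$. This tuple is $(\max L)$-local, and its largest entry is $p$.

\begin{definition}
A \emph{color} is a Boolean combination of finite subsets of $P$, sets $\{p:a\cdot\omega(p)>0\}$ with $a\in\Z^L$, and sets $\{p:\log_\ell\omega_\ell(p)\equiv r\pmod\rho\}$.
\end{definition}

In the next three lemmas, ``computable'' means computable from $\Mann(L)$, uniformly in $L$.

\begin{lemma}\label{lem:colors}
Preimages of colors under $S$ and $S^{-1}$ are colors. Every elementary condition is equivalent to a Boolean combination of conditions $p<q$, $S^j(p)=q$ and $p\in A$, where $A$ is a color. Both translations are computable.
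\end{lemma}
\begin{proof}
The tuple $\omega(S(p))$ arises from $\omega(p)$ by multiplying one entry by its base, namely the entry for which $\ell\omega_\ell(p)$ is least. For $p>1$, the tuple $\omega(S^{-1}(p))$ arises by dividing the largest entry by its base. These case distinctions are given by colors, which proves the first claim. It also follows that, for each $j$, we can partition $P$ into finitely many colors on each of which $S^j(p)$ is a fixed multiple of a fixed entry of $\omega(p)$.

If $p$ is the least entry of a $B$-local tuple, then all entries have the form $S^j(p)$ with $0\le j\le|L|(1+\log_2B)$. Once these $j$ are specified, $Q_{a,B}$ becomes a color condition on $p$. The same argument applies to an equation $q=\ell^ep$, so Fact \ref{fact:mann} takes care of all linear equations. The set $\ell^\N$ is the color on which $\omega_\ell$ is a largest entry of $\omega$. Finally, a congruence depends only on the residues of the individual variables. These are given by colors, because $\ell^e$ is eventually periodic modulo any integer.
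\end{proof}

\begin{lemma}\label{lem:recurrence}
For every color $A$ one can compute $N$ such that either $A$ lies within the first $N$ elements of $P$, or $A$ meets every block of $N$ consecutive elements of $P$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:growth}, for $a\ne0$ the set of $p$ with $a\cdot\omega(p)=0$ is finite and computable. So, up to a computable finite set, $A$ is a finite union of sets given by a strict homogeneous linear system in $\omega(p)$ and by conditions $\log_\ell\omega_\ell(p)\equiv r_\ell\pmod\rho$ for $\ell\in L$. It suffices to treat one such set.

A tuple $w\in\prod_\ell\ell^\N$ has the form $\omega(p)$ exactly when $w_{\ell'}<\ell w_\ell$ for all $\ell,\ell'$. Add these inequalities and $w>0$ to the system. If it has no real solution, which is decidable, then our set is empty. Otherwise compute a rational solution $w^*$ and $\varepsilon>0$ such that every positive $w$ with $|\log(w_\ell/w_\ell^*)|<\varepsilon$ for all $\ell$ is a solution.

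By Fact \ref{fact:kronecker}, there are rationals $t_1,\dots,t_m$ such that the open $\varepsilon$-balls around the $\langle t_i\rangle$ cover $\T_L$. We find them by searching, since a finite open cover of $\T_L$ can be verified with finite precision. For every real $t$ there is then an $i$ such that, for all $\ell$, the number $t+t_i+\log w_\ell^*$ is within $\varepsilon$ of $(r_\ell+\rho\Z)\log\ell$. The system is homogeneous. So for each $t$ beyond a computable bound, we obtain an element $p$ of our set with $|\log p-t|$ below a computable constant. An interval $[x,2x]$ contains at most $2|L|$ powers, and this yields $N$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\psi(p,\bar q)$ be quantifier-free in the language with $<$, $S$, $S^{-1}$, $1$ and the colors. One can compute $N$ such that, whenever $\psi(p,\bar q)$ holds for some $p$, it holds for some $p=S^j(q)$ with $|j|\le N$ and $q\in\{1,q_1,\dots,q_n\}$.
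\end{lemma}
\begin{proof}
Let $h$ bound the number of function symbols in a term of $\psi$. Partition $P$ into colors according to the truth values of the color conditions that $\psi$ imposes on terms in $p$. Take $N_0$ as in Lemma \ref{lem:recurrence} for all the parts, and put $N=N_0+2h$.

Suppose that $\psi(p,\bar q)$ holds and that $p$ is more than $N$ steps away from each of $1,q_1,\dots,q_n$. Let $q$ be the largest of these elements below $p$. The part containing $p$ meets every block of length $N_0$, so it contains some $p'=S^j(q)$ with $2h<j\le N$. Then $p'$ is more than $2h$ steps away from each of $1,q_1,\dots,q_n$, and lies on the same side of each of them as $p$. Hence $\psi(p',\bar q)$ holds.
\end{proof}

\begin{theorem}\label{thm:axioms}
The theory $T_{\mathrm{loc}}(L)$ axiomatizes $\Th(\cT)$. It is decidable relative to $\Mann(L)$, uniformly in $L$. In particular, it is decidable if $|L|=2$.
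\end{theorem}
\begin{proof}
Lemmas \ref{lem:bounded} and \ref{lem:colors} turn a sentence into one about $(P,<,S,S^{-1},1)$ and finitely many colors. Lemma \ref{lem:test} eliminates its quantifiers one at a time. The resulting quantifier-free sentence can be evaluated directly. This proves the statement on decidability.

Now let $\mathcal M\models T_{\mathrm{loc}}(L)$. The graphs of $\omega_\ell$, $S$ and $S^{-1}$ are existentially definable from elementary conditions and their negations, by the descriptions given above. In $\mathcal M$ these definitions give total functions on the powers: existence follows from (B1), (B4) and the linearity of $<_P$, while linearity and uniqueness follow from (B3). Colors are quantifier-free definable from these functions and elementary conditions.

Consider a universal sentence about $P$ that uses elementary conditions and these functions. Naming the values of the functions by further universally quantified variables, we see that if it holds in $\cT$, then it holds in $\mathcal M$ by (B3). The equivalences of Lemma \ref{lem:colors} are such sentences. So are the implications $\psi(p,\bar q)\to\bigvee_{j,q}\psi(S^j(q),\bar q)$ of Lemma \ref{lem:test}, and so is the final quantifier-free sentence or its negation. Together with Lemma \ref{lem:bounded}, this shows that the whole procedure is valid in $\mathcal M$. Hence $\mathcal M\equiv\cT$.
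\end{proof}

\begin{corollary}\label{cor:monadic}
The set of monadic sentences true in $\cT$ is decidable relative to $\Mann(L)$, uniformly in $L$.
\end{corollary}
\begin{proof}
We use Sem\"enov's theorem \cite{Semenov84, MSU}. Let $w$ be an infinite word, and suppose that every finite word $u$ either starts in $w$ only within the first $N(u)$ positions, or starts in every block of $N(u)$ consecutive positions. Then the monadic second-order theory of $(\N,<,w)$ can be decided, uniformly, from $w$ and the function $N$.

Lemmas \ref{lem:bounded} and \ref{lem:colors} reduce a monadic sentence to one about the word that finitely many colors define on $(P,<)$. By Lemma \ref{lem:colors}, the positions at which a given finite word starts form a color. So Lemma \ref{lem:recurrence} supplies $N$.
\end{proof}

\begin{corollary}\label{cor:nip}
The structure $\cT$ is NIP.
\end{corollary}
\begin{proof}
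By Lemmas \ref{lem:bounded} and \ref{lem:colors}, the structure that $\cT$ induces on $P$ is definable in a linear order with unary predicates. It is therefore NIP \cite[Appendix A.1]{Simon}. The structure $\cZ$ is stable \cite{ConantMult}, so $P$ is stably embedded in it. By \cite[Proposition 2.5]{JS}, an NIP structure stays NIP when the induced structure on a stably embedded definable set is replaced by an NIP expansion. The structure $\cT$ arises from $\cZ$ in this way.
\end{proof}

\section{Coding Graphs}\label{sec:coding}

\begin{definition}
A structure \emph{codes finite graphs} if there are formulas $V(v;\bar z)$, $\mathrm{Eq}(v,v';\bar z)$ and $\mathrm{Adj}(v,v';\bar z)$ with the following properties. For all $\bar z$, the formula $V$ defines a finite set. For every finite graph there is $\bar z$ such that $\mathrm{Eq}$ is an equivalence relation on this set and $\mathrm{Adj}$ induces the given graph on the quotient.
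\end{definition}

Such a structure has IP, as witnessed by $\mathrm{Adj}$. It is also undecidable. Indeed, it is a first-order condition on $\bar z$ that the three formulas define a graph, so the theory of finite graphs reduces to the theory of the structure. The theory of finite graphs is undecidable \cite{ELTT}.

\subsection{Functions Attached to a Rotation}

Let $\T$ be a torus with a translation-invariant metric, and let $\alpha\in\T$ have dense non-negative multiples. Let $\Sigma\subseteq\T$ be closed and non-empty, and let $\theta\ge2$ and $K\ge1$ be integers. In this subsection, $f\colon\N\to\N\cup\{\infty\}$ is a function with the following two properties.
\begin{enumerate}[label=(f\arabic*)]
\item If $f(n)<\infty$, then $\dist(n\alpha,\Sigma)\le\theta^{f(n)-n+K}$.
\item Let $\sigma\in\Sigma$ and let $g\ge K$ be an integer. Then the open ball of radius $\theta^{K-g}$ around $\sigma$ contains an open ball $D$ of radius $\theta^{-K-g}$ such that $|f(n)-(n-g)|\le K$ whenever $n\ge g+K$ and $n\alpha\in D$.
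\end{enumerate}
Thus $f(n)$ can be far below $n$ only when $n\alpha$ is close to $\Sigma$, and any prescribed drop occurs near any point of $\Sigma$.

Put $C=2K+2$ and $f_H(t)=f(H+t)-H$. We say that an open ball $J\subseteq\T$ \emph{forces} a statement about $H$ if the statement holds for all sufficiently large $H\in\N$ with $H\alpha\in J$. Every ball contains $H\alpha$ for arbitrarily large $H$, and a statement forced by $J$ is forced by every ball inside $J$.

\begin{lemma}\label{lem:descent}
Let $J$ be a ball and let $b_0>\dots>b_m$ be integers with $b_{i-1}-b_i\ge10C$. For every sufficiently large $t_0$ there are integers $t_0<t_1<\dots<t_m$ and a ball inside $J$ which forces, for $i=1,\dots,m$,
\[|f_H(t_i)-b_i|\le K\qquad\text{and}\qquad f_H(t)\ge b_{i-1}-C\quad\text{for }t_{i-1}<t<t_i.\]
\end{lemma}
\begin{proof}
We construct nested balls $J_i\subseteq J$ of radius $\theta^{b_i-t_i-K}$. The ball $J_0$ exists once $t_0\ge b_0$ is large enough. Suppose that $J_{i-1}$ has been constructed, with center $\xi$ and radius $r$. Put $r_t=\theta^{b_{i-1}-t-K-2}$. Then $r_{t+1}\le r_t/2$, and $r_t\le r/8$ for $t>t_{i-1}$. Let $t_i$ be the least $t>t_{i-1}$ with
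\[\dist(\xi+t\alpha,\Sigma)<r/2+3r_t.\]
It exists by density. Choose $\sigma\in\Sigma$ witnessing this inequality for $t=t_i$. Let $D$ be given by (f2) for $\sigma$ and $g=t_i-b_i$, and set $J_i=D-t_i\alpha$. This ball has the required radius, and it forces $|f_H(t_i)-b_i|\le K$.

Since $b_i\le b_{i-1}-C$, we have $\theta^{K-g}\le r_{t_i}$. So every $\phi\in J_i$ satisfies $\dist(\phi,\xi)<r/2+4r_{t_i}\le r$, and $J_i\subseteq J_{i-1}$. For $t_{i-1}<t<t_i$, the minimality of $t_i$ gives
\[\dist(\phi+t\alpha,\Sigma)\ge(r/2+3r_t)-(r/2+4r_{t_i})\ge r_t.\]
By (f1), the ball $J_i$ therefore forces $f_H(t)\ge b_{i-1}-2K-2=b_{i-1}-C$.
\end{proof}

The lemma controls only decreasing runs of values. We use one run for each edge of a graph, and then a further run to record where those runs begin.

\begin{proposition}\label{prop:rotation}
The structure $(\N,<,f)$ codes finite graphs.
\end{proposition}
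\begin{proof}
For $n,n',c\in\N$, consider the finite set of record values
\[\Rec(n,n',c)=\{f(t):n<t\le n',\ f(t)\le c,\ f(t)<f(t')\text{ for all }n<t'<t\}.\]
Call a set a \emph{copy} of $A\subseteq\Z$ if each element of either set is within $C$ of an element of the other.

In the situation of Lemma \ref{lem:descent}, the final ball forces $\Rec(H+t_0,H+t_m,H+b_1+K)$ to be a copy of $\{H+b_1,\dots,H+b_m\}$. Indeed, the values of $f_H$ before $t_1$ exceed $b_1+K$, each $t_i$ gives a record, and any record of $f_H$ between $t_i$ and $t_{i+1}$ lies in $[b_i-C,b_i+K]$. This proves:
\begin{itemize}
\item[$(*)$] If $A$ is a finite set of integers at mutual distance at least $10C$, then every ball contains a ball forcing some set $\Rec(n,n',c)$ to be a copy of $H+A$.
\end{itemize}

Now take a graph on $\{1,\dots,m\}$, and put $v_i=-10Ci$. We shrink a ball in three stages. First, use $(*)$ to force a copy $V$ of $\{H+v_1,\dots,H+v_m\}$.

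Second, for each edge $e=\{i,j\}$ with $i<j$, apply Lemma \ref{lem:descent} to the sequence
\[10C(2C+2),\ 10C(2C+1),\ \dots,\ 10C,\ v_i,\ v_j.\]
Choose the starting times $s_e$ of these runs at mutual distance at least $10C$. For $n\in\N$, let $\beta(n)$ be the value of $f$ at the first $t>n$ with $f(t)\le H$. Let $\gamma(n)$ be the value of $f$ at the first later position where $f$ is smaller than $\beta(n)-2C$. In the run for $e$, the function $f_H$ is positive until the step belonging to $v_i$, and that step comes after time $s_e+2C$. So for $H+s_e\le n\le H+s_e+2C$ we have forced
\[|\beta(n)-(H+v_i)|\le K\qquad\text{and}\qquad|\gamma(n)-(H+v_j)|\le K.\]

Third, use $(*)$ to force a copy $W$ of $\{H+s_e+C:e\text{ an edge}\}$. Fix a large $H$ with $H\alpha$ in the final ball.

Call $v,v'\in V$ equivalent if $|v-v'|\le2C$. Call them adjacent if, for some $n\in W$, one of them is within $2C$ of $\beta(n)$ and the other is within $2C$ of $\gamma(n)$. The quotient is the given graph. The formulas used do not depend on the graph. Their parameters are $H$ and the triples defining $V$ and $W$.
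\end{proof}

\subsection{Near Cancellation}

For a possibly empty tuple $y$ of powers, write $|y|=\max(1,y_1,y_2,\dots)$.

\begin{proposition}\label{prop:cancel}
Let $E$ be a Presburger relation on powers in the variables $x=(x_1,\dots,x_m)$ and $y$, where the $x_i$ have pairwise different bases. Suppose there are $B$ and a finite set $\cF$ of non-zero integer linear forms in $x$ such that, for every $(x,y)\in E$,
\[x\text{ is $B$-local}\qquad\text{and}\qquad|F_0(x)|\le B|y|\ \text{ for some }F_0\in\cF.\]
If $x_1/|y|$ is unbounded on $E$, then $(\cO,E)$ codes finite graphs.
\end{proposition}
\begin{proof}
We define a function satisfying (f1) and (f2), and then apply Proposition \ref{prop:rotation}.

\emph{Step 1: the function.} Write $E$ as a finite union of cells of modulus $\rho$. Call a cell \emph{deep} if $x_1/|y|$ is unbounded on it. In a deep cell no $x_i$ is constant, and no $x_i$ is a fixed multiple of another variable or conversely. So its free variables are $(x,y')$, for a subtuple $y'$ of $y$ that determines $y$.

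Let $\ell_i$ be the base of $x_i$. Choose a deep cell, and let $r_i\in\{0,\dots,\rho-1\}$ be its residues for the exponents of the $x_i$. Replace $E$ by its definable subset on which $\log_{\ell_i}x_i\equiv r_i\pmod\rho$ for all $i$. Each deep cell is either kept or discarded entirely. Put $k=\ell_1$, $\theta=k^\rho$ and $u_n=k^{r_1}\theta^n$, and define
\[f(n)=\min\{j\in\N:\text{there is }(x,y)\in E\text{ with }x_1=u_n\text{ and }|y|\le u_j\},\]
where $\min\emptyset=\infty$. Via $n\mapsto u_n$, the structure $(\N,<,f)$ is definable in $(\cO,E)$.

\emph{Step 2: the set $\Sigma$.} For a deep cell $Z$ and $F_0\in\cF$, let $\Lambda_{Z,F_0}$ be the cone of all $q\in\R^m$ such that
\[F(q,0)\ge0\text{ for each inequality $F>c_F$ of $Z$},\qquad q_i\le Bq_j\text{ for all }i,j,\qquad F_0(q)=0.\]
Let $\Lambda$ be the union of these cones. Its non-zero elements have positive entries. By Fact \ref{fact:hoffman},
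\begin{equation}\label{eq:near}
\dist(x,\Lambda)=O(|y|)\qquad\text{for $(x,y)$ in a deep cell.}
\end{equation}
In particular, the compact set $\Lambda_1=\{q\in\Lambda:q_1=1\}$ is non-empty, and hence $m\ge2$.

Let $\T=\T_{L\setminus\{k\}}$ and $\alpha=\langle\log\theta\rangle$. The multiples of $\alpha$ are dense by Fact \ref{fact:kronecker}. For a positive vector $q$ with $q_1=1$, put
\[\pi_i(q)=r_i\log\ell_i-\log(k^{r_1}q_i)\ \bmod\ \rho\log\ell_i\qquad(2\le i\le m).\]
The distance from $\pi_i(q)$ to the $\ell_i$-coordinate of $n\alpha$ equals the distance from $\log(u_nq_i)$ to $(r_i+\rho\Z)\log\ell_i$. Define
\[\Sigma=\{\sigma\in\T:\text{for some }q\in\Lambda_1,\ \sigma_{\ell_i}=\pi_i(q)\text{ for }2\le i\le m\}.\]
The set $\Lambda_1$ lies in finitely many affine hyperplanes of $\{q_1=1\}$, and $(\pi_2,\dots,\pi_m)$ is a local diffeomorphism. So $\Sigma$ lies in finitely many compact pieces of smooth hypersurfaces. Comparing volumes, we obtain $c>0$ such that
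\begin{equation}\label{eq:porous}
\begin{gathered}
\text{every ball of radius $r\le1$ contains a ball of radius $cr$}\\
\text{at distance at least $cr$ from $\Sigma$.}
\end{gathered}
\end{equation}

\emph{Step 3: property \textup{(f1)}.} Since $\T$ is bounded, we may assume that $n-f(n)$ is large. Then a witness $(x,y)$ for $f(n)$ lies in a deep cell. By \eqref{eq:near}, the vector $x/u_n$ is within $O(\theta^{f(n)-n})$ of $\Lambda_1$. The $\ell_i$-coordinate of $n\alpha$ is $\pi_i(x/u_n)$. Hence $\dist(n\alpha,\Sigma)=O(\theta^{f(n)-n})$.

\emph{Step 4: property \textup{(f2)}.} In each deep cell $Z$, fix a point, and let $(x^*,y^*)$ be its free part. Let $\varepsilon>0$ be a small constant, to be chosen below. Constants implied by $O(\cdot)$ do not depend on $\varepsilon$ unless indicated.

Let $\sigma\in\Sigma$ come from $q\in\Lambda_{Z,F_0}$ with $q_1=1$, and let $g$ be large in terms of $\varepsilon$. By the remark after Fact \ref{fact:kronecker}, there is an integer $g'$ with $0\le g'-g=O_\varepsilon(1)$ and $\dist(\sigma,g'\alpha)<\varepsilon$. Put
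\[\eta=k^{-r_1}\theta^{-g'}\qquad\text{and}\qquad q'=q+\eta(x^*-x_1^*q).\]
Then $q'$ is positive and $q_1'=1$. Let $\sigma'$ arise from $\sigma$ by replacing its $\ell_i$-coordinate with $\pi_i(q')$ for $2\le i\le m$. Thus $\dist(\sigma,\sigma')=O(\eta)$.

Suppose that $n>g'$ and $\dist(n\alpha,\sigma')<\varepsilon\eta$. Put $s=\theta^{n-g'}=\eta u_n$. By the definition of $\pi_i$, there is a tuple $x$ of powers with the exponent residues $r_i$ and with $x_1=u_n$ such that
\[x=u_nq'+O(\varepsilon\eta u_n)=(u_n-sx_1^*)\,q+sx^*+O(\varepsilon s).\]
Moreover $s$ is a power of $k^\rho$, and $\langle\log s\rangle=(n-g')\alpha$ is within $2\varepsilon$ of $0$. So there is a tuple $y'=sy^*+O(\varepsilon s)$ of powers with the same bases and exponent residues as $y^*$.

For each inequality $F>c_F$ of $Z$ we have $F(q,0)\ge0$ and $F(x^*,y^*)\ge c_F+1$. Also $u_n-sx_1^*\ge0$, since $\eta$ is small. Therefore
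\[F(x,y')\ge s(c_F+1)-O(\varepsilon s).\]
Fix $\varepsilon$ so small that this exceeds $c_F$ for all $F$ and all deep $Z$. Then $(x,y')$ is the free part of a point $(x,y)\in Z$ with $|y|=O(s)$. Hence $f(n)\le n-g+O(1)$.

By \eqref{eq:porous}, the ball of radius $\varepsilon\eta$ around $\sigma'$ contains a ball $D$ of radius $c\varepsilon\eta$ at distance at least $c\varepsilon\eta$ from $\Sigma$. If $n\alpha\in D$, then Step 3 also gives $f(n)\ge n-g-O_\varepsilon(1)$. Since $\eta$ is within a constant factor of $\theta^{-g}$, both (f1) and (f2) hold for all sufficiently large $K$.
\end{proof}

\section{Maximality}\label{sec:max}

\subsection{Relations on Powers}

\begin{proposition}\label{prop:powers}
Let $R\subseteq\ell_1^\N\times\dots\times\ell_n^\N$ be a Presburger relation such that $(\cO,R)$ does not code finite graphs. Then $R$ is definable in $\cT$.
\end{proposition}
\begin{proof}
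We use induction on $n$, the case $n=0$ being trivial. The induction hypothesis applies to every Presburger relation on powers that has fewer variables and is definable in $(\cO,R)$. For non-empty $I\subseteq\{1,\dots,n\}$ and $e\in\N$, let $W(I,e)$ be the $\cO$-definable set of tuples $z$ with
\[z_j\le\ell_i^ez_i\qquad\text{for all $i\in I$ and all $j$}.\]
We show by downward induction on $|I|$ that $R\cap W(I,e)$ is definable in $\cT$ for all $e$. This suffices, because the sets $W(\{i\},0)$ cover all tuples.

If two variables in $I$ have the same base, then their ratio takes finitely many values on $W(I,e)$. We substitute each value and use the induction on $n$. So assume that the variables $x=(z_i)_{i\in I}$ have different bases, and let $y$ be the tuple of the other variables. Below, $x$ ranges over the tuples with $z_j\le\ell_i^ez_i$ for all $i,j\in I$. These are $B$-local for a suitable $B$.

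Write $R$ as a Boolean combination of inequalities $F(x)+G(y)>c$ and of congruences modulo some $d$. Let $\cF$ be the set of non-zero forms $F$ that occur. The \emph{pattern} of $x$ consists of the signs of $F(x)$ for $F\in\cF$ and the residues of $x$ modulo $d$. The tuples with a given pattern form a Presburger relation that is definable in $\cT$. By Lemma \ref{lem:growth}, all but finitely many $x$ have a pattern that occurs infinitely often, and such patterns contain no sign $0$.

For such a pattern $s$, define a Presburger relation $R_s(y)$ as follows. Declare each inequality with $F\ne0$ true or false according to the sign of $F$ in $s$, and replace $x$ in the congruences by its residues. There is a constant $B'$ such that
\begin{equation}\label{eq:naive}
R(x,y)\iff R_s(y)\qquad\text{if $x$ has pattern $s$ and $|F(x)|>B'|y|$ for all $F\in\cF$.}
\end{equation}
By Lemma \ref{lem:growth}, for each fixed $y$ the inequalities in \eqref{eq:naive} hold for all but finitely many $x$.

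Let $R_1,\dots,R_h$ be the distinct relations among the $R_s$, and let $X_j$ be the set of $x$ whose pattern $s$ satisfies $R_s=R_j$. Each $X_j$ is an infinite Presburger relation definable in $\cT$, and the $X_j$ cover all but finitely many $x$.

We claim that $X_j$ and $R_j$ are definable in $(\cO,R)$. Choose a finite set $Y$ of tuples on which any two of $R_1,\dots,R_h$ differ. By \eqref{eq:naive}, for all but finitely many $x$, the truth values of $R(x,y)$ for $y\in Y$ determine the $j$ with $x\in X_j$. So $X_j$ is definable. Further, $R_j(y)$ holds if and only if $R(x,y)$ holds for all sufficiently large $x\in X_j$. This proves the claim. By the induction on $n$, each $R_j$ is definable in $\cT$.

Now consider
\[E=\bigcup_{j=1}^h\{(x,y):x\in X_j\text{ and exactly one of $R(x,y)$, $R_j(y)$ holds}\}.\]
This is a Presburger relation definable in $(\cO,R)$. By \eqref{eq:naive}, each of its points satisfies $|F(x)|\le B'|y|$ for some $F\in\cF$. So Proposition \ref{prop:cancel} shows that $x_1/|y|$ is bounded on $E$, say by the integer $M$.

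On the part of $W(I,e)$ where $x\in\bigcup_jX_j$ and $x_1>M|y|$, the relation $R$ is therefore given by the $\cT$-definable condition $\bigvee_j(x\in X_j\wedge R_j(y))$. Apart from finitely many tuples, the rest of $W(I,e)$ is covered by the sets $W(I\cup\{i\},e')$ with $i\notin I$, for a large $e'$. These are handled by the downward induction.
\end{proof}

\begin{lemma}\label{lem:ternary}
Let $R(x,y,z)$ be the relation $ax-by+cz>d$ on powers, where $a,b>0$, $c\ne0$, and $x$ and $y$ have different bases. Then $(\cO,R)$ codes finite graphs.
\end{lemma}
\begin{proof}
Let $k$ and $\ell$ be the bases of $x$ and $y$, and choose $e$ with $2^e>a+b$. Let $E$ be the set of $(x,y,z)$ with $x\le\ell^ey$ and $y\le k^ex$ for which exactly one of $R(x,y,z)$ and $R(x,y,1)$ holds. On $E$ we have $|ax-by|=O(z)$.

Let $\eta>0$ be small. By Fact \ref{fact:kronecker}, there are arbitrarily large $x,y$ such that $ax-by$ has the sign opposite to that of $c$ and $|ax-by|<\eta x$. By Lemma \ref{lem:growth}, we may assume that $|ax-by|>|c|+|d|$. Let $z$ be the least power of its base with $|c|z>2|ax-by|$. Then $(x,y,z)\in E$ and $z=O(\eta x)$. So $x/z$ is unbounded on $E$, and Proposition \ref{prop:cancel} applies.
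\end{proof}

\subsection{Integer Variables}

\begin{lemma}\label{lem:integer}
Let $R(z,w)$ be a Presburger relation in which $z$ ranges over $\Z$. Then either $\N$ is definable in $(\cZ,R)$, or $R$ is interdefinable over $\cZ$ with finitely many Presburger relations in the variables $w$.
\end{lemma}
\begin{proof}
Replacing $R$ by the relations $R(dz+r,w)$ for a suitable $d$ and $0\le r<d$, we may assume that $z$ occurs in no congruence. Then $R$ is a Boolean combination of conditions on $w$ and of inequalities $az>t_\nu(w)$ for $\nu=1,\dots,h$, with a common $a\ge1$. The set $A_w=\{z:R(z,w)\}$ has at most $h$ \emph{change points}, meaning $z$ such that exactly one of $z$ and $z+1$ belongs to it.

Suppose first that, for some $B$ and all $w$, either $A_w$ or its complement has at most $B$ elements. If $|az-t_\nu(w)|>aB$ for all $\nu$, then $R(z,w)$ is equivalent to $|A_w|>B$. So $R$ is interdefinable over $\cZ$ with the relation $|A_w|>B$ together with the relations
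\[\exists z\,\bigl(az=t_\nu(w)+c\wedge R(z,w)\bigr)\qquad(1\le\nu\le h,\ |c|\le aB).\]
All of these are Presburger relations in $w$.

Otherwise, in an elementary extension of $(\cZ,<)$, some $A=A_w$ is infinite and coinfinite. There is a coset of $\Z$ of which $A$ contains one end and omits the other. If not, a finite modification of $A$ would have no change points, and would be empty or everything. After translating, complementing if necessary, and modifying finitely many points, we may assume that $A\cap\Z=\N$.

For $n\in\N$, the set $A_n=A\setminus(A+n)$ consists of $[0,n)$ and of points in at most $h$ cosets other than $\Z$. If $z\notin\Z$, then the elements $\lfloor z/2^j\rfloor$ with $0\le j\le h$ lie in $h+1$ different cosets other than $\Z$. Hence
\[\{z:\lfloor z/2^j\rfloor\in A_n\text{ for }j=0,\dots,h\}=[0,n).\]
By elementarity, a single formula of $(\cZ,R)$ defines each interval $[0,n)$ in $\Z$, for suitable parameters. Among the sets $D\subseteq\Z$ defined by this formula, keep those for which $D-D\ne\Z$ and $0$ is the only $z\in D$ with $z-1\notin D$. These are exactly the non-empty intervals $[0,n)$. Their union is $\N$, which is thus definable.
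\end{proof}

\begin{theorem}\label{thm:dichotomy}
For every Presburger relation $R$, exactly one of the following holds.
\begin{enumerate}
\item $R$ is definable in $\cT$. Then $(\cO,R)$ is NIP, and it is decidable relative to $\Mann(L)$.
\item $(\cO,R)$ codes finite graphs. Then it has IP and is undecidable.
\end{enumerate}
\end{theorem}
\begin{proof}
The consequences in (i) follow from Theorem \ref{thm:axioms} and Corollary \ref{cor:nip}, and those in (ii) were noted at the start of Section \ref{sec:coding}. In particular, the two cases exclude each other.

Suppose that $(\cO,R)$ does not code finite graphs. Then it does not define $\N$, since otherwise it would define the relations of Lemma \ref{lem:ternary}. By repeated use of Lemma \ref{lem:integer}, the relation $R$ is interdefinable over $\cZ$ with finitely many Presburger relations on powers. Each of them is definable in $\cT$ by Proposition \ref{prop:powers}.
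\end{proof}

\begin{corollary}\label{cor:two}
Let $L=\{k,\ell\}$ with $k$ and $\ell$ multiplicatively independent. The expansion of $(\Z,+,k^\N,\ell^\N)$ by all relations $ax<by$ on $k^\N\cup\ell^\N$ is decidable. For a Presburger relation $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is definable in this expansion;
\item $(\cO,R)$ is decidable;
\item $(\cO,R)$ is NIP.
\end{enumerate}
\end{corollary}
\begin{proof}
Here \eqref{eq:I} holds and $\Mann(L)$ is computable. Apply Theorems \ref{thm:axioms} and \ref{thm:dichotomy}.
\end{proof}

For a single inequality, the criterion can be read off from the coefficients and bases.

\begin{corollary}
Let $R$ be the relation $a_1x_1+\dots+a_nx_n>b$ on $\ell_1^\N\times\dots\times\ell_n^\N$, with all $a_i\ne0$. Then $R$ is definable in $\cT$ if $n\le2$, or if all $\ell_i$ are equal, or if all $a_i$ have the same sign. In every other case $(\cO,R)$ is undecidable.
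\end{corollary}
\begin{proof}
If the signs agree, then $R$ is finite or cofinite. If the bases agree, use induction on $n$: outside a finite set, either one variable is so much larger than the others that its coefficient decides the inequality, or two variables have one of finitely many ratios. If $n=2$ and both the signs and the bases differ, then by Lemma \ref{lem:growth} the relation $R$ differs from $a_1x_1+a_2x_2>0$ only on a finite set.

In every other case, some two variables have opposite signs and different bases. Keep them and a third variable, set the remaining ones to $1$, and apply Lemma \ref{lem:ternary}.
\end{proof}

Finally, we record what follows from the announced results mentioned in the introduction.

\begin{corollary}\label{cor:all}
Assume that the logarithms of the primes are algebraically independent. Assume also that there is an algorithm which, given a finite set of primes and non-zero rationals $a_1,\dots,a_n$, lists the solutions of $a_1x_1+\dots+a_nx_n=1$ without vanishing subsums in rationals composed of those primes.

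Then, for every finite set $L$ of at least two pairwise multiplicatively independent bases, $\cT$ is decidable, and $(\cO,R)$ is decidable exactly for the Presburger relations $R$ definable in $\cT$. Moreover, the expansion of $(\Z,+,(\ell^\N)_{\ell\ge2})$ by the order and the local inequalities on every finite union of the sets $\ell^\N$ is decidable.
\end{corollary}
\begin{proof}
The numbers $\log\ell$ for $\ell\in L$ are pairwise non-proportional linear forms in the logarithms of the primes. The reciprocals of such forms have different poles, so they are linearly independent. This gives \eqref{eq:I}, as in \cite[Proposition 1]{Lawton}. The second assumption makes $\Mann(L)$ computable uniformly in $L$. Theorems \ref{thm:axioms} and \ref{thm:dichotomy} now give the statements for finite $L$.

A sentence about the last structure mentions finitely many bases. Write each of them as $k^\rho$, where $k$ is not a perfect power. The set $(k^\rho)^\N$ is definable from $k^\N$, and different such $k$ are multiplicatively independent. So the uniformity in Theorem \ref{thm:axioms} finishes the proof.
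\end{proof}

\end{document}
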